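\documentclass[prd,preprint,aps]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathbb{E}}
\def\D{\mathcal{D}}

\begin{document}

\title{Exact entropy production closure and causal hydrodynamics of a conformal gas at arbitrary shear stress}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Calzetta and Peralta-Ramos linked the kinetic and hydrodynamic descriptions of a conformal gas by extremizing the entropy production, to second order in the relaxation time. We establish this link without any expansion. For a class of nonlinear relaxation models and every energy-momentum tensor with positive principal pressures, we obtain the minimizing distribution function, prove that it is unique and positive, and identify when a constraint on the entropy is indispensable. We then prove that the associated nine-field hydrodynamics, whose streaming terms are those of maximum entropy hydrodynamics, is causal and strongly hyperbolic at every such state. Its initial value problem is locally well posed in $3+1$ dimensions and the Second Law holds exactly, with no restriction on the shear stress beyond that imposed by kinetic theory itself.
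\end{abstract}

\maketitle

\section{Introduction}

A hydrodynamic model of a relativistic gas needs a rule that assigns a distribution function to a given energy-momentum tensor, and equations that evolve this tensor. The usual choices fail at large shear stress. Grad's ansatz \cite{grad,israel} is negative at high momenta. The Israel-Stewart equations are causal only if the viscous stresses obey certain inequalities \cite{bemfica,cordeiro}, and these are violated at early times in simulations of heavy-ion collisions \cite{plumberg}.

Calzetta and Peralta-Ramos \cite{CP} approached both problems through the entropy production variational method (EPVM), which selects the distribution that extremizes the entropy production at given macroscopic currents. They set the multiplier of the entropy current to zero, solved the variational equation to second order in the relaxation time $\tau$, and matched the result to a quadratic divergence-type theory \cite{geroch}. Later treatments of the conformal gas also rely on expansions \cite{PC13,C13}. A related closure for photons in matter was studied by Christen and Kassubek \cite{christen}.

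The closest work to ours is that of Cantarutti and Calzetta \cite{CC}. They exponentiated the first order EPVM solution and obtained a nonlinear ``dissipative type'' theory with an exact Second Law. Their distribution is the maximum entropy distribution of Everett, Chattopadhyay and Heinz \cite{ECH}. Their equations are the conformal case of the maximum entropy hydrodynamics of Chattopadhyay, Heinz and Sch\"afer \cite{CHS}, which agrees closely with kinetic theory in Bjorken and Gubser flows.

Two questions were left open. First, as stressed in \cite{CHS}, this distribution was shown to solve the EPVM only near equilibrium. Second, to our knowledge the equations have not been shown to be causal, or even hyperbolic, away from equilibrium. Levermore's argument \cite{levermore} does not apply, because the moments depend on the fluid velocity and the system is not in conservation form. For divergence-type theories and parameterized distributions, causality has been studied at or near equilibrium \cite{geroch,lehner,kandus}. For Israel-Stewart theories \cite{cordeiro} and a truncation of anisotropic hydrodynamics \cite{yoshida} there are nonlinear criteria, which must be checked state by state. Globally hyperbolic moment systems have been obtained by operator projection \cite{kuang}, but they rest on polynomial expansions of the distribution, which need not be positive.

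Here we answer both questions. Theorem \ref{closure} solves the EPVM exactly, for all three statistics and an energy dependent collision rate. Theorem \ref{hydro} shows that the associated hydrodynamics is causal and strongly hyperbolic at \emph{every} energy-momentum tensor that a distribution function can produce. It covers the theory of \cite{CC} and the conformal theory of \cite{CHS} as they stand. It also covers the theory in which the entropy production is given its extremal value, as proposed in \cite{CP}. The main difficulty is that the acoustic matrix is not symmetric. We symmetrize it explicitly by means of correlation inequalities for the angular moments.

In section \ref{var} we formulate and solve the variational problem. In section \ref{ansatz} we compare the solution with the known closures. Section \ref{dtt} deals with the equations of motion, their characteristics and their initial value problem. Section \ref{summ} reviews the results and their limits.

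\section{Entropy production: exact variational solution}
\label{var}

We first fix the notation and the collision term, and then construct the minimizer.

\subsection{The currents}

We consider massless particles without a conserved number in flat space-time, with signature $(-,+,+,+)$ and $Dp=d^3p/[(2\pi)^3p^0]$. Let $\epsilon=1,0,-1$ for Bose, Boltzmann and Fermi statistics. The currents are
\be
T^{\mu\nu}=\int Dp\,p^\mu p^\nu f,\qquad
S^\mu=-\int Dp\,p^\mu\int_0^f\ln\frac{f'}{1+\epsilon f'}\,df' .
\ee
For a nonzero $f\ge0$, the tensor $T^{\mu\nu}$ is traceless and is a positive definite quadratic form. It therefore has a Landau frame, with velocity $u^\mu$, in which
\be
T^{0i}=0,\qquad T^{ij}=P^{ij}\ \text{is positive definite},\qquad T^{00}=\rho=P^{ii}.
\label{real}
\ee
We call any tensor of this form \emph{realizable}. The eigenvalues $P_i$ of $P^{ij}$ are the principal pressures, and $\Pi^{ij}=P^{ij}-\rho\,\delta^{ij}/3$ is the shear stress. In this frame we write $p^\mu=\omega(1,n)$, with $n$ a unit vector.

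Let $f_0=(e^{\omega/T}-\epsilon)^{-1}$ be the thermal distribution with energy density $\rho$, and let $\langle\cdots\rangle=\int Dp\,f_0(1+\epsilon f_0)(\cdots)$. We use the variable $\zeta$ of \cite{CP} and the relative entropy $h$,
\be
f=\frac1{e^{\omega/T-\zeta}-\epsilon},\qquad h(f)=\int_{f_0}^f\zeta(f')\,df'\ge0 .
\ee
Since $f$ and $f_0$ have the same energy, their entropy densities obey $s[f]=s[f_0]-\int Dp\,\omega h$.

\subsection{The collision term}

The collision term of \cite{CP} is linear in $\zeta$. Its entropy production is proportional to $\langle F(Q\zeta)^2\rangle$, where $F(\omega)>0$ and $Q$ projects out $p^\mu$. For polynomially bounded $F$, this functional has no minimum at fixed $T^{\mu\nu}$ unless $\Pi^{ij}=0$.

To see this, take a thermal distribution whose pressure is smaller than all the $P_i$, and supply the remaining stress with particles in the shell $L<\omega<2L$. Up to a multiple of $\omega$, which $Q$ removes, $\zeta$ is $O(L)$ in the shell and zero elsewhere. The weight $f_0$ then makes the production tend to zero as $L\to\infty$, whereas only thermal distributions attain zero.

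We therefore need a different continuation to large deviations. Define the collision rate $\nu(\omega)=F/(\tau\omega)$, fix $0\le\kappa\le1$, and set
\be
I_{col}=-\omega\nu\,\frac{\phi(f)}{\zeta}+\omega\,\frac{f-f_0}{\zeta}\,b_\mu p^\mu,
\qquad \phi=\kappa(f-f_0)\zeta+2(1-\kappa)h .
\label{coll}
\ee
The vector $b_\mu$ is determined by $\int Dp\,p^\mu I_{col}=0$. This linear system has a positive definite matrix, because $(f-f_0)/\zeta>0$. Landau matching gives $\int Dp\,\omega p^\mu(f-f_0)=0$, so $b_\mu$ drops out of the entropy production:
\be
\D[f]=-\int Dp\,\zeta I_{col}=\int Dp\,\omega\nu\,\phi(f)\ge0 .
\ee

For small quadrupole perturbations $I_{col}=-(F/\tau)(f-f_0)$ for every $\kappa$. This agrees with \cite{CP} up to a factor of two in the definition of $\tau$. For $\kappa=1$ and constant $\nu$ we have $b_\mu=0$, and (\ref{coll}) is exactly the Anderson-Witting term \cite{ander}.

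We assume that $\nu/T$ is a positive, continuous, nonincreasing function of $\omega/T$, and write $\nu_\infty$ for the limit of $\nu$ at high energy. This includes $F=T(\omega/T)^\alpha$ with $0\le\alpha\le1$, which ranges from the Marle \cite{marle} to the Anderson-Witting rate.

\subsection{Nonperturbative solution}

We keep a multiplier $\lambda\ge0$ for the entropy and minimize, at fixed $T^{\mu\nu}$,
\be
J[f]=\D[f]+2\lambda\,(s[f_0]-s[f])=\int Dp\,\omega\,g(f),\qquad g=\nu\phi+2\lambda h .
\ee
A minimizer has the least entropy production among distributions with the same $T^{\mu\nu}$ and at least as much entropy. Let $\bar\nu=(2-\kappa)\nu+2\lambda$, with limit $\bar\nu_\infty$. For $\bar\nu_\infty>0$ the variational equation can be written
\be
g'(f)\equiv\bar\nu\,\zeta+\kappa\nu\,\frac{f-f_0}{f(1+\epsilon f)}
=\bar\nu_\infty\,\omega\left[\frac1T-x(n)\right],\qquad x(n)=\Lambda_{ij}n^in^j ,
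\label{EL}
\ee
where the symmetric matrix $\Lambda$ enforces the stress constraint.

\begin{theorem}\label{closure}
Let $T^{\mu\nu}$ be any realizable tensor.

(a) Suppose that $\lambda+\nu_\infty>0$ and that $\omega(\nu-\nu_\infty)$ is bounded at large $\omega$. Then $J$ has a unique minimizer $f_\lambda$. It is positive, it is less than one for fermions, and it solves (\ref{EL}) with $\Lambda$ positive definite.

(b) Without the boundedness assumption, the same conclusions hold for all sufficiently large $\lambda$. As $\lambda\to\infty$, $f_\lambda$ tends pointwise to the maximum entropy distribution
\be
f_\infty=\left[\exp\left(\Lambda_{ij}p^ip^j/\omega\right)-\epsilon\right]^{-1}.
\label{ME}
\ee

(c) If $\lambda=\nu_\infty=0$ and $\Pi^{ij}\ne0$, there is no minimizer.
\end{theorem}

We set $T=1$ in the proof. The method is convex duality, as in entropy based closures \cite{levermore}. The mechanism behind (c), an escape of energy to infinity, is the one found by Junk for those closures \cite{junk}.

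\subsubsection{Existence and uniqueness}

The function $g$ is strictly convex, because
\be
h''=\frac1{f(1+\epsilon f)},\qquad
[(f-f_0)\zeta]''=\frac{f(1+\epsilon f_0)+f_0(1+\epsilon f)}{f^2(1+\epsilon f)^2}.
\ee
Both terms of $g'$ have the sign of $\zeta$, and $g'\to-\infty$ as $f\to0$. Hence (\ref{EL}) has a unique solution $f(\omega,x)$ for each $x>0$. For $x\ge1$ it obeys $0<f\le f_0$, and it tends to zero as $x\to\infty$. For $0<x<1$ it obeys
\be
\frac{\bar\nu_\infty}{\bar\nu}\,\omega(1-x)-2\le\zeta\le\omega(1-x).
\label{bounds}
\ee
The lower bound uses $\kappa\nu\le\bar\nu$, and $1/(1+\epsilon f)\le2$ for $\zeta<\omega$.

It follows that the intensity
\be
I(x)=\frac1{(2\pi)^3}\int_0^\infty d\omega\,\omega^3f(\omega,x)
\ee
is finite, continuous and strictly decreasing, with $I(\infty)=0$. Under the assumptions of (a), eq. (\ref{bounds}) gives $\omega-\zeta\le\omega x+\text{const}$ for $\omega\ge1$. Therefore $I(x)\ge\text{const}\cdot x^{-4}$ for $x<1$, with a positive constant.

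Take $\Lambda$ diagonal in the principal axes of $P^{ij}$. On the octant $\Lambda_i>0$ consider the strictly convex function
\be
Z(\Lambda)=\sum_i\Lambda_iP_i+\int d\Omega\int_{x(n)}^1I(x')\,dx' .
\ee
As $|\Lambda|\to\infty$ the first term grows linearly, because all $P_i>0$. The second is bounded below by $-o(|\Lambda|)$, because $I(\infty)=0$. If some $\Lambda_i\to0$ with $\Lambda$ bounded, the second term diverges with $\int d\Omega\,x^{-3}$. Thus $Z$ has an interior minimum, where
\be
P_i=\int d\Omega\,n_i^2\,I(x(n)).
\ee
The distribution $f_\lambda=f(\omega,x(n))$ is even in each $n_i$, so it reproduces all of $T^{\mu\nu}$.

Convexity gives $g(f_\lambda)\le g'(f_\lambda)(f_\lambda-f_0)$, so $J[f_\lambda]$ is finite. For any other $f$ with the same $T^{\mu\nu}$, strict convexity gives
\be
J[f]-J[f_\lambda]>\int Dp\,\omega\,g'(f_\lambda)(f-f_\lambda)=0 .
\ee
The integral vanishes because $\omega g'(f_\lambda)$ is a quadratic form in $p^\mu$. This proves (a).

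As $\lambda\to\infty$, eq. (\ref{EL}) becomes $\zeta=\omega(1-x)$. By dominated convergence $I(x)$ tends to a constant times $x^{-4}$, and $Z$ converges locally uniformly. The limit has a strict interior minimum by the argument above. So does $Z$ for large $\lambda$, and the minima converge. This proves (b).

\subsubsection{Need for the entropy constraint}

Let $\lambda=\nu_\infty=0$ and $\Pi^{ij}\neq0$, and suppose that $f$ is a minimizer. By (b), $\D[f]$ is finite. Since $f\ne f_0$ and their energies agree, for some $\delta>0$ there is a set of positive measure on which $f>f_0+2\delta$ and $\delta<\omega<1/\delta$. We may also require $\int\omega^3f\,d\omega<1/\delta$ on every ray through this set.

Lowering $f$ by $\delta$ on the set decreases $\D$ by a fixed amount. For large $L$, on each of these rays $f\le1/4$ on at least half of the interval $L<\omega<2L$. We restore the energy of each ray by adding a constant of order $L^{-4}$ there, so that $T^{\mu\nu}$ is unchanged. Since $\phi'\le2\omega+2$ for $f\le1/2$, this increases $\D$ by at most $O(\nu(L))$, which tends to zero. The contradiction proves (c).

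\section{Comparison with Grad's ansatz and maximum entropy}
\label{ansatz}

Put $\lambda_{ij}=\bar\nu_\infty(\delta_{ij}/T-\Lambda_{ij})/2$. For $\kappa=0$ the exact solution of (\ref{EL}) is
\be
\zeta=\frac{\tau\lambda_{ij}p^ip^j}{F_\lambda},\qquad F_\lambda=F+\lambda\tau\omega .
\label{exact0}
\ee
The first order solution of \cite{CP} thus becomes exact once $F$ is replaced by $F_\lambda$ and $\lambda_{ij}$, including its trace, is fixed by the full constraints.

For $\kappa=1$ and Boltzmann statistics the solution involves Lambert's function $W$:
\be
\zeta=z-\theta+W\!\left(\theta e^{\theta-z}\right),\qquad
\theta=\frac{\nu}{\nu+2\lambda},\qquad z=\frac{2\lambda_{ij}p^ip^j}{\omega(\nu+2\lambda)} .
\ee
With constant $\nu$ and $\lambda=0$, this solves the Anderson-Witting variational equation that was linearized in \cite{CC}.

For small $\Pi^{ij}$ the minimizer exists whenever $\lambda+\nu_\infty>0$, since the strict minimum of $Z$ at equilibrium persists. To first order it is independent of $\kappa$:
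\be
f_\lambda-f_0=f_0(1+\epsilon f_0)\,\frac{15\,\Pi_{ij}p^ip^j}{2F_\lambda\langle\omega^4/F_\lambda\rangle}.
\label{first}
\ee
For $F=T(\omega/T)^\alpha$ the relative correction grows as $\omega^{2-\alpha}$ while $\nu(\omega)\gg\lambda$. This is Grad's form for $\alpha=0$, and it gives the other forms considered in \cite{dus,luz} for $\alpha>0$. At higher energies the growth becomes linear. By Theorem \ref{closure}(c), this crossover cannot be removed when $\alpha<1$. In particular, Grad's form is not the expansion of any minimizer with $\lambda=0$.

Finally, for $\kappa=0$ and constant $\nu$, eq. (\ref{EL}) gives $f_\lambda=f_\infty$ for every $\lambda$. For this collision term the EPVM and maximum entropy closures coincide at all stresses.

\section{EPVM and dissipative type hydrodynamics}
\label{dtt}

We now write the equations of motion and state their main property. The proof bounds the characteristic speeds, establishes two inequalities for the moments of $f_\infty$, and uses these to build a symmetrizer.

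\subsection{Equations of motion}
\label{eom}

Following \cite{den,CC,CHS}, we integrate the Boltzmann equation against $p^\mu p^\nu/\omega$. Work in the inertial frame that is comoving at a given point. The time components give energy-momentum conservation. The space components contain the flux $\int Dp\,p^ip^jp^kf/p^0$.

Since $f$ is even in its own rest frame, this flux arises only from the boost $p^i\to p^i+\omega u^i$, $p^0\to\omega+u_lp^l$. To first order in $u^i$ it equals $u^iP^{jk}+u^jP^{ik}+u^kP^{ij}-m^{ijkl}u_l$, where
\be
m^{ijkl}=\int Dp\,\omega^2\,n^in^jn^kn^l\,f .
\ee
The nine equations at the chosen point are therefore
\be
\begin{split}
(\rho\,\delta^{ij}+P^{ij})\dot u_j+\partial_jP^{ij}&=0,\\
\dot P^{ij}+P^{ij}\partial_ku^k+P^{jk}\partial_ku^i+P^{ik}\partial_ku^j-m^{ijkl}\partial_ku_l&=C^{ij},
\end{split}
\label{system}
\ee
with a traceless source $C^{ij}$.

For $f=f_\infty$ we have $P^{ij}\propto\int d\Omega\,n^in^jx^{-4}$. This map has a negative definite Jacobian, and it is onto the positive matrices by section \ref{var}. Hence $\Lambda$ and $m^{ijkl}$ are smooth functions of a realizable $T^{\mu\nu}$. From now on $\Lambda$ and $s$ refer to $f_\infty$.

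Because $\ln[f_\infty/(1+\epsilon f_\infty)]=-\Lambda_{ij}p^ip^j/\omega$ is one of the test functions, contraction with $\Lambda$ gives the exact balance \cite{CC}
\be
\partial_\mu(su^\mu)=\Lambda_{ij}C^{ij}.
\label{second}
\ee
The source used in \cite{CC,CHS} is $C^{ij}=\int Dp\,p^ip^jI_{col}[f_\infty]/\omega$. It makes (\ref{second}) nonnegative for any collision term with an $H$ theorem. For the Anderson-Witting term it is $-\nu\Pi^{ij}$.

We can also carry out to all orders the prescription of \cite{CP}, which gives the entropy production its extremal value $\D_*=\D[f_\lambda]$. Take $\kappa=0$, fixed $\lambda/T$, and the assumptions of Theorem \ref{closure}(a). Then $\D_*$ is smooth in $T^{\mu\nu}$, by (\ref{exact0}) and the inverse function theorem.

Let $\gamma$ be the traceless part of $\Lambda$. The entropy is a concave function of $P^{ij}$ with nondegenerate Hessian, and $ds=\Lambda_{ij}dP^{ij}$. At fixed $\rho$, therefore, $\gamma$ is a coordinate near equilibrium, and $\gamma_{ij}\Pi^{ij}<0$ for $\Pi\neq0$. The expressions
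\be
C^{ij}=\int_0^1dt\,\frac{\partial\D_*}{\partial\gamma_{ij}}(t\gamma)\quad(\Pi\ \text{small}),
\qquad
C^{ij}=\frac{\D_*\,\Pi^{ij}}{\gamma_{kl}\Pi^{kl}}\quad(\Pi\ne0)
\label{source}
\ee
both satisfy $\Lambda_{ij}C^{ij}=\D_*$. Joining them with a cutoff in $\Pi_{ij}\Pi^{ij}/\rho^2$ gives a smooth source with the same property.

Near equilibrium, (\ref{first}) gives $\D_*\simeq\Pi_{ij}\Pi^{ij}/(2\eta T)$ with
\be
\eta=\frac{\tau}{15T}\,\frac{\langle\omega^4/F_\lambda\rangle^2}{\langle\omega^4F/F_\lambda^2\rangle}.
\ee
Since $\gamma\simeq-15\Pi/(8\rho T)$, the source is $C\simeq-4\rho\Pi/(15\eta)$, and (\ref{system}) has shear viscosity $\eta$. As $\lambda\to0$ this is the Chapman-Enskog value $\tau\langle\omega^4/F\rangle/(15T)$.

The following result holds for either kind of source.

\begin{theorem}\label{hydro}
Let $m^{ijkl}$ in (\ref{system}) be computed from $f_\infty$, and let $C^{ij}$ be a smooth traceless function of $T^{\mu\nu}$ that vanishes in equilibrium. At every realizable $T^{\mu\nu}$, all characteristic speeds are real and smaller than the speed of light. With respect to the time of any inertial observer, the system has a positive symmetrizer that is smooth in the state and in the direction of the wave vector.

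Consequently, initial data that take values in a compact set of realizable tensors, and differ from a constant equilibrium by an element of $H^N(\mathbb R^3)$ with $N>5/2$, have a unique local solution in the same class.
\end{theorem}

\subsection{Bounds on the characteristic speeds}
\label{speeds}

Let $k$ be a unit vector and $M=\rho+P$. The spatial symbol of (\ref{system}) acts on a perturbation $(v,\delta P)$ of the velocity and stress as
\be
\mathcal H(k)(v,\delta P)=(M^{-1}\delta P\,k,\ \Gamma v),
\ee
where $(\Gamma v)^{ij}=P^{ij}k\cdot v+v^i(Pk)^j+v^j(Pk)^i-m^{ijkl}k_kv_l$. We define the acoustic matrix by $Av=M^{-1}(\Gamma v)k$. As we verify in section \ref{ivp}, the characteristic speeds are zero and the square roots of its eigenvalues.

We normalize $\rho=1$, use principal axes, and write $\E$ for the angular average weighted by the intensity. Set
\be
y_i=n_i^2,\quad P_i=\E[y_i],\quad m_{ij}=\E[y_iy_j],\quad q_{ij}=P_i-m_{ij}>0,\quad M_i=1+P_i .
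\ee
Repeated indices are no longer summed. By reflection symmetry,
\be
M_iA_{ij}=2k_ik_jq_{ij}\quad(i\ne j),\qquad
M_iA_{ii}=2P_ik_i^2+\sum_jq_{ji}k_j^2 .
\label{A}
\ee

The matrix $A$ has the same characteristic polynomial as the nonnegative matrix $\tilde A$ with entries $\tilde A_{ii}=A_{ii}$ and $\tilde A_{ij}=2k_j^2q_{ij}/M_i$. This follows by a diagonal similarity when all $k_i\ne0$, and by continuity otherwise. The row sums of $\tilde A$ satisfy
\be
M_i\Big(1-\sum_j\tilde A_{ij}\Big)=\sum_jk_j^2\,\E[(1-y_i)(1-y_j)]+2\sum_{j\ne i}k_j^2m_{ij}>0 .
\ee
Every eigenvalue of $A$ therefore has modulus less than one.

Next, orient the axes so that all $k_i\ge0$, and write
\be
MA=G+2(Pk)k^T,\qquad G=\E[(k\cdot n)^2(1-nn^T)].
\ee
For $z\ge0$ the matrix $G+zM$ is positive definite with nonpositive off-diagonal entries. Its inverse thus has nonnegative entries, and
\be
\det(MA+zM)=\det(G+zM)\left[1+2k\cdot(G+zM)^{-1}Pk\right]>0 .
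\ee
So all real eigenvalues of $A$ lie in $(0,1)$.

So far we have used only positivity and reflection symmetry of the intensity. The bounds hold equally if $m^{ijkl}$ is computed from any $f_\lambda$. They do not exclude complex eigenvalues, because $q_{ij}\ne q_{ji}$. For that we need the specific form of $f_\infty$.

\subsection{Inequalities for the fourth moments}

The weight in $\E$ is now proportional to $x^{-4}$, with $x=\sum_i\Lambda_iy_i$. We assume the state is not isotropic and order the axes so that $\Lambda_1\le\Lambda_2\le\Lambda_3$, with $\Lambda_1<\Lambda_3$. Define
\be
t_1=\frac{q_{12}q_{31}}{q_{32}},\qquad t_1'=\frac{q_{13}q_{21}}{q_{23}},\qquad t_3=\frac{q_{13}q_{32}}{q_{12}},
\ee
\be
\Delta=\Big(A_{33}-\frac{2k_3^2t_3}{M_3}\Big)-\Big(A_{11}-\frac{2k_1^2t_1}{M_1}\Big).
\label{Delta}
\ee
The aim of this subsection is to prove that
\be
t_1'\ge t_1\qquad\text{and}\qquad\Delta>0\ \text{for every unit vector }k .
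\label{key}
\ee
We abbreviate $a=m_{23}$, $b=m_{13}$, $c=m_{12}$ and $d_i=m_{ii}$. Since $P_i=\sum_jm_{ij}$,
\be
\begin{gathered}
q_{12}=d_1+b,\qquad q_{21}=d_2+a,\qquad q_{31}=d_3+a,\\
q_{13}=d_1+c,\qquad q_{23}=d_2+c,\qquad q_{32}=d_3+b .
\end{gathered}
\ee

\subsubsection{Rotational identities}

For any smooth function $w$, the quantity $(n_i\partial_j-n_j\partial_i)(wx^{-4})$ integrates to zero over the sphere. Let $i,j,l$ be distinct, and take $w=n_in_j$, $n_in_jn_l^2$ and $n_i^3n_j$ in turn. We find
\be
\begin{split}
P_i-P_j&=8(\Lambda_j-\Lambda_i)\,\E[y_iy_j/x],\\
m_{il}-m_{jl}&=8(\Lambda_j-\Lambda_i)\,\E[y_1y_2y_3/x],\\
m_{ii}-3m_{ij}&=8(\Lambda_j-\Lambda_i)\,\E[y_i^2y_j/x].
\end{split}
\label{rot}
\ee
In particular,
\be
P_1\ge P_2\ge P_3,\qquad P_1>P_3,\qquad a\le b\le c,\qquad d_1\ge3c .
\label{order}
\ee

\subsubsection{Correlation inequalities}

We use the continuous Fortuin-Kasteleyn-Ginibre inequality \cite{fkg}. It states that if a probability density on a rectangle has $\partial_r\partial_z\ln(\text{density})\ge0$, then any two functions that are nonincreasing in both variables have nonnegative covariance.

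Parametrize the directions by
\be
y_3=r,\qquad y_2=(1-r)z,\qquad y_1=(1-r)(1-z),\qquad 0<r,z<1 .
\ee
The solid angle is a product measure in $(r,z)$, and remains one after multiplication by $y_2$ or $y_3$. Moreover $\partial_rx\ge0$, $\partial_zx\ge0$ and $\partial_r\partial_zx\le0$, so $\partial_r\partial_z\ln x^{-4}\ge0$. The inequality therefore applies to the averages $\E[y_j\,\cdots]/P_j$ for $j=2,3$.

The functions $y_1/x$, $y_1$ and $-y_3$ are nonincreasing in both variables. Hence, for $j=2,3$,
\be
P_j\,\E[y_jy_1^2/x]>m_{1j}\,\E[y_jy_1/x],\qquad
P_j\,\E[y_jy_1y_3/x]\le m_{3j}\,\E[y_jy_1/x].
\ee
The first inequality is strict because $y_1(1/x-1/\Lambda_3)$ is still nonincreasing and $y_1$ has positive variance. Multiplying by $8(\Lambda_j-\Lambda_1)$ and using (\ref{rot}), we obtain
\be
b<\frac{d_1P_3}{P_1+2P_3},\qquad c\le\frac{d_1P_2}{P_1+2P_2},\qquad
d_3\ge\frac{3bP_3}{P_1},\qquad a\ge\frac{bP_2}{P_1}.
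\label{FKG}
\ee

\subsubsection{A Gaussian representation}

Let $X$ be a centered Gaussian vector with independent components of variances $\ell_i=1/\Lambda_i$. Integration over $|X|$ shows that $m_{ij}$ is proportional to the mean of $X_i^2X_j^2|X|$, with a factor independent of $i$ and $j$.

Weighting a chi-squared density by its variable adds two degrees of freedom. Therefore
\be
m_{ij}\propto(1+2\delta_{ij})\,\ell_i\ell_j\,R(\ell_i,\ell_j),
\ee
where $R(\ell,\ell')$ is the mean of $(|X|^2+\ell Y+\ell'Y')^{1/2}$. Here $Y$ and $Y'$ are chi-squared variables with two degrees of freedom, independent of each other and of $X$.

The function $R$ is symmetric and increasing, and its mixed second derivative is negative. The mixed derivative of $\ln R$ is then negative too. Writing $R_{ij}=R(\ell_i,\ell_j)$ and using $\ell_1\ge\ell_2\ge\ell_3$, we get
\be
R_{11}R_{23}\le R_{12}R_{13},\qquad R_{12}R_{23}\le R_{13}R_{22},\qquad R_{12}R_{33}\le R_{13}R_{23}.
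\ee
In terms of the moments these read
\be
d_1\le\frac{3bc}{a},\qquad d_2\ge\frac{3ac}{b},\qquad d_3\le\frac{3ab}{c}.
\label{gauss}
\ee

\subsubsection{Proof of the two inequalities}

In the ratio
\be
\frac{t_1'}{t_1}=\frac{d_1+c}{d_1+b}\cdot\frac{d_2+a}{d_2+c}\cdot\frac{d_3+b}{d_3+a},
\ee
the first and last factors are nonincreasing in $d_1$ and $d_3$, and the middle one is nondecreasing in $d_2$. By (\ref{gauss}),
\be
\frac{t_1'}{t_1}\ge\frac{(3b+a)(3c+b)(3a+c)}{(3c+a)(3a+b)(3b+c)}\ge1 .
\ee
The last step holds because the numerator exceeds the denominator by $6(c-b)(c-a)(b-a)$.

From (\ref{A}) and (\ref{Delta}) we have $\Delta=\sum_jk_j^2\Delta_j$, where
\be
\begin{split}
\Delta_1&=\frac{d_1+c}{M_3}-\frac{2d_1+3b+3c-2t_1}{M_1},\\
\Delta_2&=\frac{d_2+c}{M_3}-\frac{d_2+a}{M_1},\\
\Delta_3&=\frac{2d_3+3a+3b-2t_3}{M_3}-\frac{d_3+a}{M_1}.
\end{split}
\ee
Eq. (\ref{order}) gives $\Delta_2>0$ at once.

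For $\Delta_1$, the last two inequalities in (\ref{FKG}) imply
\be
\frac{t_1}{d_1+b}=\frac{d_3+a}{d_3+b}\ge r_0\equiv\frac{P_2+3P_3}{P_1+3P_3},
\ee
and so
\be
M_1M_3\Delta_1\ge M_1(d_1+c)-M_3\left[2d_1+3b+3c-2r_0(d_1+b)\right].
\ee
Regard the right hand side as a function of $b$ and $c$, with $d_1$ and the $P_i$ held fixed. It decreases strictly in both, because $r_0\le1$ and $M_1<3M_3$. It vanishes when
\be
d_1:b:c=(P_1+2P_3):P_3:P_2 ,
\ee
since $d_1+c$ and the square bracket are then in the ratio $M_3:M_1$. By the first two inequalities in (\ref{FKG}), the actual $b$ is smaller than this value and the actual $c$ is no larger. Thus $\Delta_1>0$.

For $\Delta_3$ it suffices to prove $d_3+2a+3b\ge2t_3$, because $M_1>M_3$. From $d_1\ge3c$ we get $t_3\le4c(d_3+b)/(3c+b)$. It is therefore enough to show that
\be
2a(3c+b)+b(c+3b)-d_3(5c-b)\ge0 .
\ee
By (\ref{gauss}) we may replace $d_3$ by $3ab/c$. The expression is then affine in $a\in[0,b]$. It is positive at $a=0$, and at $a=b$ it equals $b(c-b)(7c-3b)/c\ge0$. This completes the proof of (\ref{key}).

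\subsection{The symmetrizer}

A symmetrizer of $A$ is a positive definite matrix $H$ such that $HA$ is symmetric. For a state that is not isotropic we take
\be
H=H_0+\frac{2M_1M_3\,q_{23}\,(t_1'-t_1)}{q_{12}^2\,q_{32}\,\Delta}\;ww^T,
\label{H}
\ee
where
\be
H_0=\mathrm{diag}\Big(\frac{M_1q_{21}}{q_{12}},\ M_2,\ \frac{M_3q_{23}}{q_{32}}\Big),\qquad
w=\Big(\frac{k_3q_{32}}{M_3},\ 0,\ -\frac{k_1q_{12}}{M_1}\Big)^T .
\ee
By (\ref{key}), $H$ is positive definite.

The matrix $H_0A$ is symmetric in the index pairs $(1,2)$ and $(2,3)$. The second row and column of $ww^TA$ vanish. For the remaining pair, (\ref{A}) gives
\be
\begin{split}
(H_0A)_{13}-(H_0A)_{31}&=2k_1k_3\,\frac{q_{23}}{q_{12}}\,(t_1'-t_1),\\
(ww^TA)_{13}-(ww^TA)_{31}&=-k_1k_3\,\frac{q_{12}q_{32}}{M_1M_3}\,\Delta .
\end{split}
\ee
These cancel in $HA$, which is therefore symmetric. In equilibrium $A$ is itself symmetric, with eigenvalues $3/5$, $1/5$, $1/5$. Together with section \ref{speeds}, this shows that $A$ is always diagonalizable, with spectrum in $(0,1)$.

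For the nonlinear problem we need a symmetrizer that is smooth in the matrix $\Lambda$ and in $k$. Symmetrizers form a convex set, so local ones can be joined by a partition of unity. Where the $\Lambda_i$ are distinct, the principal axes are locally smooth and (\ref{H}) suffices. Two cases remain.

\subsubsection{Axial symmetry, with $k$ off the axis}

Here the eigenvalues of $A$ are simple. If $k$ is perpendicular to the axis, we may take it along direction 2. Then $A$ is diagonal, with
\be
A_{11}<A_{33}<P_2<A_{22}=\frac{3P_2-d_2}{M_2},
\label{long}
\ee
where the first inequality is $\Delta_2>0$.

Otherwise we may choose the axes so that $k_1k_2k_3\ne0$. A multiple eigenvalue $z$ would make every $2\times2$ minor of $A-z$ vanish, since $A$ is diagonalizable. The conditions $(A_{11}-z)A_{32}=A_{12}A_{31}$ and $(A_{33}-z)A_{12}=A_{13}A_{32}$ say that both parentheses in (\ref{Delta}) equal $z$. This contradicts $\Delta>0$.

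The spectral projectors $E_j$ are thus smooth nearby, and $\sum_jE_j^TE_j$ is a smooth symmetrizer.

\subsubsection{States invariant under rotations about $k$}

This case includes equilibrium. The argument follows the treatment of generic double eigenvalues in \cite{met14}. The transverse eigenvalue is double, and the longitudinal one is larger, by the last two bounds in (\ref{long}). Nearby, a smooth similarity, equal to the identity at the given point, separates a transverse block
\be
B=B_0+B_3\sigma_3+B_1\sigma_1+B_2\,\sigma_3\sigma_1 .
\ee
Here $\sigma_1$ and $\sigma_3$ are the real Pauli matrices. At the given point $B_1=B_2=B_3=0$, and the first variation of $B$ is the transverse block of the first variation of $A$.

Label the axes so that $k$ is along direction 3, and add $t\,\mathrm{diag}(-1,1,0)$ to $\Lambda$. Then $A$ stays diagonal, and
\be
A_{11}-A_{22}=\frac{P_3-m_{13}}{1+P_1}-\frac{P_3-m_{23}}{1+P_2}
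\ee
has a strictly negative derivative at $t=0$, by (\ref{rot}). To first order this variation changes $B_3$ and leaves $B_1$ and $B_2$ zero. The same variation rotated by $\pi/4$ changes $B_1$ and leaves $B_3$ and $B_2$ zero. Hence $B_1$ and $B_3$ are part of a local coordinate system on the space of $(\Lambda,k)$.

We have shown that the eigenvalues are real everywhere, so $B_2^2\le B_1^2+B_3^2$. In particular $B_2$ vanishes where $B_1=B_3=0$. Taylor's formula then gives $B_2=\beta_1B_1+\beta_3B_3$ with smooth coefficients. The two variations above show that $\beta_1=\beta_3=0$ at the given point.

The matrix $1+\beta_3\sigma_1-\beta_1\sigma_3$ is thus positive nearby. Its product with $B$ has antisymmetric part $(B_2-\beta_1B_1-\beta_3B_3)\sigma_3\sigma_1=0$. Adding the longitudinal block and undoing the similarity gives a smooth symmetrizer of $A$.

\subsection{The initial value problem}
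\label{ivp}

We return to the nine fields. Replace $\delta P$ by $v'=M^{-1}\delta P\,k$ and $\psi=\delta P-\Gamma A^{-1}v'$. Since $\psi k=0$, the tensor $\psi$ has three independent components. In these variables
\be
\mathcal H(k)(v,v',\psi)=(v',Av,0).
\ee
The speeds are therefore $0$, three times, and plus or minus the square roots of the eigenvalues of $A$. Moreover, $\mathcal H(k)$ is symmetric with respect to the positive form
\be
v\cdot HAv+v'\cdot Hv'+\mathrm{tr}\,\psi^2 .
\ee
This defines a smooth symmetrizer $\mathcal S(k)$ in the rest frame, which we extend to all $k\ne0$ with degree zero.

M\'etivier proved that smooth symmetrizability survives a change of the time direction \cite{met14}. We include a short argument, because here the change depends on the state. Let $\mathcal L(\xi)=\xi_0+\mathcal H(\vec\xi\,)$ be the full symbol, and let $\vartheta=(1,V)$, with $|V|<1$, be the observer's time covector in the rest frame. We must symmetrize $K=\mathcal L(\vartheta)^{-1}\mathcal L(\xi)$ for $\xi$ not parallel to $\vartheta$. Adding a multiple of $\vartheta$ to $\xi$ shifts $K$ by a scalar, so we may take $\xi=(0,k)$.

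All speeds are below one, so $\vartheta$ lies in the hyperbolicity cone of $\det\mathcal L$. Along any direction in this cone, the roots of a hyperbolic polynomial are real, and their multiplicities equal the order of vanishing of the polynomial \cite{hormander}. In the rest frame we found these multiplicities equal to $\dim\ker\mathcal L$. Hence $K$ is diagonalizable, with real eigenvalues $z_j$ and projectors $E_j$. Also $k-z_jV\ne0$, since nonzero characteristic covectors are spacelike.

Put $U(z)=\mathcal S(k-zV)\mathcal L(\vartheta)$, so that $U(z)(K-z)$ is symmetric. Evaluating this property at $z_j$ gives $E_j^TU(z_j)=E_j^TU(z_j)E_j$. Differentiating it at $z_j$ shows that this block is symmetric. The block has the rank of $E_j$, because $U$ is invertible. Therefore
\be
\Sigma=\sum_jE_j^TU(z_j)
\ee
is symmetric and invertible, and $\Sigma K$ is symmetric.

To check smoothness, cut off $U$ outside a neighborhood of the spectrum and write $U(z)=\int e^{itz}\hat U(t)\,dt$. Then $\Sigma=\int e^{itK^T}\hat U(t)\,dt$. The spectrum of $K$ is real, so the parameter derivatives of $e^{itK^T}$ grow at most polynomially in $t$, while those of $\hat U$ decay rapidly. Thus $\Sigma$ is smooth. It equals $\mathcal S(k)$ at $V=0$ and is always invertible, so it is positive.

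A quasilinear first order system with such a symmetrizer has unique local solutions in $H^N(\mathbb R^3)$ for $N>5/2$ \cite{met08}. This completes the proof of Theorem \ref{hydro}.

We end by checking that solutions remain realizable. Let $\varrho=P_{\min}/\rho$, let $e$ be a unit eigenvector for $P_{\min}$, and let $|\nabla u|$ be the operator norm of the rest frame velocity gradient. Suppose that $e\cdot Ce\ge0$ whenever $\varrho<\varrho_0$, for some $\varrho_0>0$. This holds for the Anderson-Witting source and for (\ref{source}). For $\varrho<\varrho_0$, eq. (\ref{system}) gives, almost everywhere along a flow line,
\be
\dot P_{\min}\ge-(\nabla\cdot u+3|\nabla u|)P_{\min},\qquad
\dot\rho\le(-\nabla\cdot u+|\nabla u|)\rho .
\ee
Integrating in proper time,
\be
\varrho(t)\ge\min\{\varrho(0),\varrho_0\}\,\exp\Big(-4\int_0^t|\nabla u|\,dt'\Big).
\ee
We also have $|\dot\rho|\le4|\nabla u|\rho$. A smooth solution therefore cannot reach the boundary of the causal region while its velocity gradient is integrable along flow lines.

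\section{Summary}
\label{summ}

We have replaced the second order link of \cite{CP} between kinetic theory and hydrodynamics by one that holds for every realizable stress. For the collision terms (\ref{coll}), Theorem \ref{closure} gives a unique positive EPVM distribution. It contains the generalized Grad forms at small stress and tends to the maximum entropy distribution when the entropy multiplier is large. If the collision rate vanishes at high energy, this multiplier cannot be set to zero.

The associated hydrodynamics obeys the Second Law exactly. It is causal, strongly hyperbolic and locally well posed whenever the principal pressures are positive. In particular, conformal maximum entropy hydrodynamics needs no further causality condition, and no regulation of the shear stress is required to make its equations well posed.

These results have limits. Hyperbolicity was proved with the streaming terms computed from $f_\infty$. If they are computed from a different $f_\lambda$, the bounds of section \ref{speeds} still hold, but we have not excluded complex speeds. The equations are not in the strict divergence form of \cite{geroch}, and we make no claim about shocks or global existence. Finally, the exact variational solution concerns relaxation models. Extending it to the full Boltzmann collision integral, and extending the symmetrizer to massive particles, are natural next steps.

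\end{document}
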